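\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\newcommand\runin[1]{\vspace{6pt}\noindent\textbf{#1.}}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cV{\mathcal V}
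\newcommand\EE{\mathbb E}
\newcommand\Alg{\mathbf{Alg}}
\newcommand\coAlg{\mathbf{coAlg}}
\newcommand\Coact{\mathbf{Coact}}
\newcommand\coMod{\mathbf{coMod}}
\newcommand\LMod{\mathbf{LMod}}
\newcommand\RMod{\mathbf{RMod}}
\newcommand\Cat{\mathbf{Cat}}
\newcommand\Prtwo{\mathbf{Pr}_2}
\newcommand\id{\mathrm{id}}
\newcommand\ev{\mathrm{ev}}
\newcommand\coev{\mathrm{coev}}
\newcommand\act{\mathrm{act}}
\newcommand\univ{\mathrm{univ}}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\Fun{Fun}

\title{A shorter way to build a Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson-Freyd and Reutter proved that an adjunctible retract in an $(\infty,3)$-category determines a coHopf algebra, and that every coHopf algebra in a presentably braided monoidal $(\infty,1)$-category is of this form. We give a short proof which uses no lax tensor products. The retract determines an augmented algebra in a monoidal $(\infty,2)$-category. The comonad of the augmentation is a bialgebra by its universal property, and its coshear map is a whiskered interchange isomorphism. Running the argument backwards removes the presentability hypothesis, answering a question of those authors.
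\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article reproves the main theorem of \cite{JFR} by staying close to the Tannakian reconstruction that it generalizes. A linear monoidal category with a fibre functor is an augmented algebra $p : A \to I$ in a monoidal $2$-category. If $p$ has a right adjoint, then the comonad $p \circ p^R$ is a bialgebra, and a projection formula for $p^R$ implies the Hopf axiom. We will see that a retract in an $(\infty,3)$-category supplies such an augmented algebra, and that its projection formula holds automatically.

Let $\cC$ be an $(\infty,3)$-category with a base object $1$. Following \cite{JFR}, an \emph{adjunctible retract} consists of $1$-morphisms $f : 1 \to X$ and $g : X \to 1$ and a $2$-isomorphism $\alpha : \id_1 \Rightarrow gf$ such that:
\begin{enumerate}
\item[{[i]}] $f$ has a right adjoint $f^R$, and $g$ has a left adjoint $g^L$;
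\item[{[ii]}] the mate $\kappa : f^R \Rightarrow g$ of $\alpha$ has a left adjoint, or equivalently (Lemma~\ref{lem:mates}) the mate $\lambda : g^L \Rightarrow f$ of $\alpha$ has a right adjoint.
\end{enumerate}
In this case $\kappa^L$ and $\lambda^R$ have a common mate $\alpha^\sharp : \id_1 \Rightarrow f^R g^L$. The pasting of four squares considered in \cite{JFR} is the composite
\begin{equation}\label{eq:H}
\id_1 \xRightarrow{\ \alpha^\sharp\ } f^R g^L \xRightarrow{\ \kappa\lambda\ } gf \xRightarrow{\ \alpha^{-1}\ } \id_1 .
\end{equation}
It is an object of the $\EE_2$-monoidal $(\infty,1)$-category $\Omega^2\cC$ of endomorphisms of $\id_1$. Recall that a bialgebra is \emph{coHopf} if its coshear map, in Sweedler notation $x \otimes y \mapsto x_{(1)}y \otimes x_{(2)}$, is invertible (Definition~\ref{def:cohopf}).

\begin{maintheorem}[Corollaries~\ref{cor:forward} and~\ref{cor:converse}]\label{thm:main}\leavevmode
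\begin{enumerate}
\item For every adjunctible retract in a pointed $(\infty,3)$-category $\cC$, the composite \eqref{eq:H} underlies a coHopf algebra in $\Omega^2\cC$.
\item Let $\cB$ be any $\EE_2$-monoidal $(\infty,1)$-category. There is a pointed $(\infty,3)$-category $\cC$ with $\Omega^2\cC \simeq \cB$ such that every coHopf algebra in $\cB$ is isomorphic to the one which the construction in \textup{(1)} assigns to some adjunctible retract in $\cC$.
\end{enumerate}
\end{maintheorem}

With $\cB$ presentably $\EE_2$-monoidal in part (2), this is the main theorem of \cite{JFR}. The general case answers the third question in the introduction of that paper.

\runin{Augmented algebras}
We call an augmented algebra $p : A \to I$ \emph{adjunctible} if $p$ has a right adjoint which commutes with the left action of $A$. The construction has two steps:
\[
\left\{\begin{matrix}\text{adjunctible}\\ \text{retracts in }\cC\end{matrix}\right\}
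\longrightarrow
\left\{\begin{matrix}\text{adjunctible augmented}\\ \text{algebras in }\Omega\cC\end{matrix}\right\}
\longrightarrow
\left\{\begin{matrix}\text{coHopf algebras}\\ \text{in }\Omega^2\cC\end{matrix}\right\}.
\]
The first takes the monad $A = gg^L$, augmented by $p = \alpha^{-1} \circ g\lambda$. The second takes the comonad $p \circ p^R$. In both steps the coherence data come from the universal property of an endomorphism object. The projection formula holds because $A$ acts on $g$, whereas $\lambda$ and $\lambda^R$ sit to the right of $g$, so that the two operations interchange. For part (2) we show that both arrows are essentially surjective when $\cC$ consists of module categories.

The proof in \cite{JFR} instead develops the lax smash product of $(\infty,\infty)$-categories, characterizes adjoints among lax transformations, computes the smash squares of the walking monad and the walking adjunction, and inverts the shear map by a chase of $3$- and $4$-cells. Its converse uses a Morita $(\infty,3)$-category and a separately constructed monoidal structure on comodules. None of these ingredients, and no result of \cite{JFR}, enters our proof of Theorem~\ref{thm:main}. Beyond the basic language of higher categories, part (1) rests on Proposition~\ref{prop:lurie} alone. Part (2) also uses the general facts about presentable categories listed in \S\ref{subsec:presentable}.

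\runin{Related work}
The second step above is known for ordinary $2$-categories. The universal properties of monads and Eilenberg--Moore objects are due to Street \cite{Street}. Monoidal structures on monads were studied by Moerdijk \cite{Moerdijk}, and Sch\"appi \cite{Schappi} obtains bialgebras by showing that reconstruction is monoidal. Heine \cite{Heine} and Haugseng \cite{Haugseng} develop the formal theory of monads in $(\infty,2)$-categories, and Heine uses it to transfer monoidal structure between algebras and their module categories. Our \S\ref{subsec:coact} is in this spirit.

The relation between Hopf axioms and projection formulas is due to Brugui\`eres, Lack and Virelizier \cite{BLV}. Chikhladze, Lack and Street extended it to monoidal bicategories, and the proof of our Proposition~\ref{prop:hopf} follows \cite[\S4]{CLS}. Lemma~\ref{lem:doctrinal} is a case of Kelly's doctrinal adjunction \cite{Kelly}. That a retract gives a Hopf adjunction is noted in \cite[\S4.1]{JFR}, as a consequence of the diagram chase there; we prove a statement of this kind first and deduce the theorem from it. The idea of realizing a Hopf algebra through its comodules is taken from \cite[\S4.4]{JFR}. To remove presentability we add the standard device of making objects atomic by passing to modules over an endomorphism algebra; compare \cite{RZ}.

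\runin{Questions}
One comparison, which Theorem~\ref{thm:main} does not require, is left open.

\begin{question}
Our coalgebra structure on \eqref{eq:H} comes from the same adjunction as the one in \cite[\S4.2]{JFR}. Do the two bialgebra structures agree, with all their higher coherences? We expect that they do.
\end{question}

\section{The bialgebra of an augmented algebra}\label{sec:bialgebra}

This section takes place in a monoidal $(\infty,2)$-category. After fixing notation in \S\ref{subsec:prelim}, we construct the bialgebra $p \circ p^R$ in \S\ref{subsec:coact}, and we determine when it is coHopf in \S\ref{subsec:hopf}.

\subsection{Preliminaries}\label{subsec:prelim}

We use the language of \cite{HTT,HA} and regard $(\infty,n)$-categories as enriched $\infty$-categories \cite{GH}. For a pointed $(\infty,n)$-category $\cK$, we write $\Omega\cK$ for the monoidal $(\infty,n-1)$-category of endomorphisms of the base object. The functor $\Omega$ preserves products.

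Let $(\cM,\otimes,I)$ be a monoidal $(\infty,2)$-category, pointed at $I$. We write $\circ$ for the composition of its $1$-morphisms and for whiskering. Algebras, modules and the slice $\cM_{/I}$ are formed in the underlying $\infty$-category. The $\infty$-category $\Omega\cM$ has two compatible products $\circ$ and $\otimes$, so it is $\EE_1 \otimes \EE_1 \simeq \EE_2$-monoidal. In \cite{JFR} these products are called vertical and horizontal, respectively. The $\infty$-category $\coAlg(\Omega\cM)$ of coalgebras for $\circ$ is monoidal under $\otimes$.

\begin{definition}\label{def:cohopf}
A \emph{bialgebra} is an object $H \in \Alg(\coAlg(\Omega\cM))$. Write $\mu$ for its multiplication and $\Delta$ for its comultiplication. It is \emph{coHopf} if the \emph{coshear map}
\[
H \otimes H \xrightarrow{\Delta \otimes H} (H \circ H) \otimes H \simeq (H \otimes H) \circ H \xrightarrow{\mu \circ H} H \circ H
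\]
is invertible. The middle map is the interchange isomorphism for $(H \circ H) \otimes (H \circ \id_I)$, so that the composite is the map called $\mathrm{sh}^{\nearrow}$ in \cite{JFR}.
\end{definition}

A commuting square $v \circ s \simeq t \circ u$ in an $(\infty,2)$-category, in which $u$ and $v$ have right adjoints, has a \emph{Beck--Chevalley map}
\begin{equation}\label{eq:BC}
s \circ u^R \longrightarrow v^R \circ v \circ s \circ u^R \simeq v^R \circ t \circ u \circ u^R \longrightarrow v^R \circ t .
\end{equation}
The square is \emph{adjointable} if this map is invertible.

Let a monoidal $\infty$-category $\cV$ act from the left on an $\infty$-category $\cN$, and let $n \in \cN$. We call a map $E \otimes n \to n$ \emph{universal} if it induces an equivalence $\Map(V,E) \simeq \Map(V \otimes n, n)$ for every $V \in \cV$.

\begin{prop}[{\cite[\S4.7.1]{HA}}]\label{prop:lurie}
Every universal map $E \otimes n \to n$ extends to an algebra structure on $E$ and an $E$-module structure on $n$. If an algebra $E$ acts on $n$ by a universal map, then for every algebra $R$, restriction of scalars is an equivalence from $\Map_{\Alg(\cV)}(R,E)$ to the space of $R$-module structures on $n$. \qed
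\end{prop}

By passing to opposites, the same holds for right actions and for coactions $n \to C \otimes n$.

\begin{example}\label{ex:universal}
Let $(\cK,I)$ be a pointed $(\infty,2)$-category, so that $\Omega\cK$ acts on each $\cK(Y,I)$. If $g : Y \to I$ has a left adjoint, then $\Map(V \circ g, g) \simeq \Map(V, g \circ g^L)$. Hence a map $E \circ g \to g$ is universal if and only if its transpose $E \to g \circ g^L$ is invertible. Dually, if $p : Y \to I$ has a right adjoint, then a map $p \to C \circ p$ is universal if and only if its transpose $p \circ p^R \to C$ is invertible.
\end{example}

\subsection{The category of coactions}\label{subsec:coact}

We want the assignment $p \mapsto p \circ p^R$ to be a monoidal functor. We obtain it from a span which is defined without reference to $\otimes$, and which is monoidal for that reason.

\begin{construction}\label{cons:coact}
Let $(\cM,I)$ be a pointed $(\infty,2)$-category. For $Y \in \cM$ and $C \in \coAlg(\Omega\cM)$, let
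\[
Q(Y,C) := \coMod_C(\cM(Y,I))^{\simeq}
\]
be the space of $1$-morphisms $p : Y \to I$ equipped with a left $C$-comodule structure. It is contravariant in $Y$ by precomposition and covariant in $C$ by corestriction. Let $\Coact(\cM)$ be the total $\infty$-category of the bifibration classified by $Q$. Its objects are triples $(Y,C,p)$ with $p \in Q(Y,C)$, and its mapping spaces are
\begin{equation}\label{eq:maps}
\Map\bigl((Y,C,p),(Y',C',p')\bigr) \simeq \Map(Y,Y') \times_{Q(Y,C')} \Map(C,C'),
\end{equation}
where the two maps to $Q(Y,C')$ precompose $p'$ and corestrict $p$. There are forgetful functors
\begin{equation}\label{eq:span}
\cM_{/I} \longleftarrow \Coact(\cM) \longrightarrow \coAlg(\Omega\cM).
\end{equation}

The span \eqref{eq:span} is functorial in $(\cM,I)$.\footnote{Present $\cM$ as a Segal object $\cM_\bullet$ in $\infty$-categories. The functor $\cM(-,I)$ with its $\Omega\cM$-action is encoded by the bisimplicial $\infty$-category of strings $Y_0 \to \dots \to Y_k \to I \to \dots \to I$. This is a fibre of $\cM_{[k] \star [n]} \to \cM_0^{n+1}$, and so is functorial in $(\cM,I)$. The passage to coalgebras and comodules is functorial, and unstraightening is natural in the base by \cite[Appendix~A]{GHN}.} It preserves finite products, since hom categories, coalgebras and comodules in a product are formed componentwise. It therefore carries monoids to monoids: if $\cM$ is monoidal with unit $I$, then \eqref{eq:span} is a span of monoidal $\infty$-categories and monoidal functors.
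\end{construction}

Let $\cM^L_{/I} \subseteq \cM_{/I}$ be the full subcategory on those $p$ which have a right adjoint. Let $\Coact^{\univ}(\cM) \subseteq \Coact(\cM)$ be the full subcategory on those $(Y,C,p)$ for which $p$ has a right adjoint and the coaction $p \to C \circ p$ is universal.

\begin{prop}\label{prop:equivalence}
If $\cM$ is monoidal, then these are monoidal subcategories, and the forgetful functor $\Coact^{\univ}(\cM) \to \cM^L_{/I}$ is a monoidal equivalence.
\end{prop}

\begin{proof}
By Example~\ref{ex:universal}, the defining conditions ask only that an adjoint exist and that a transpose be invertible. Such conditions are checked componentwise in a product, and they are preserved by every pointed functor, in particular by $\otimes : \cM \times \cM \to \cM$ and $I : * \to \cM$. So both subcategories are monoidal.

The forgetful functor is essentially surjective by the first sentence of Proposition~\ref{prop:lurie}. If the coaction on $p$ is universal, the second sentence identifies $\Map(C,C')$ with the fibre of $Q(Y,C') \to \Map(Y,I)$ over $p$. Then \eqref{eq:maps} becomes $\Map(Y,Y') \times_{\Map(Y,I)} \{p\}$, which is the mapping space in $\cM_{/I}$.
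\end{proof}

An algebra in $\cM_{/I}$ is the same as an \emph{augmented algebra}: an algebra $A$ with an algebra map $p : A \to I$.

\begin{definition}\label{def:HAp}
Let $(A,p)$ be an augmented algebra such that the $1$-morphism $p$ has a right adjoint. By Proposition~\ref{prop:equivalence} it lifts uniquely to an algebra $(A,H,p)$ in $\Coact^{\univ}(\cM)$. We write $H(A,p)$ for the image of this algebra in $\Alg(\coAlg(\Omega\cM))$. It is a bialgebra with underlying object $p \circ p^R$.
\end{definition}

\subsection{The coHopf axiom}\label{subsec:hopf}

\begin{definition}\label{def:adjunctible}
A map $v : N_1 \to N_2$ of left $A$-modules is \emph{adjunctible} if $v$ has a right adjoint in $\cM$ and the square $v \circ \act \simeq \act \circ (A \otimes v)$ is adjointable, meaning that its Beck--Chevalley map
\[
\beta_v : \act \circ (A \otimes v^R) \longrightarrow v^R \circ \act
\]
is invertible. An augmented algebra $(A,p)$ is \emph{adjunctible} if $p : A \to I$ is adjunctible as a map of left $A$-modules, where $A$ acts on $I$ through $p$.
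\end{definition}

\begin{prop}[cf.\ {\cite[\S4]{CLS}}]\label{prop:hopf}
Let $(A,p)$ be as in Definition~\ref{def:HAp}. Then $H = H(A,p)$ is coHopf if and only if $p \circ \beta_p$ is invertible.
\end{prop}

\begin{proof}
Only invertibility is at issue, so we work in the homotopy categories of the $\cM(Y,I)$. Let $\eta$ and $\epsilon$ be the unit and counit of $p \dashv p^R$. Identify $H$ with $p \circ p^R$, so that the coaction on $p$ is $\rho = p \circ \eta$. Since $\rho$ is universal, the comodule axioms force the counit of $H$ to be $\epsilon$ and its comultiplication to be $\Delta = \rho \circ p^R$.

For any $H$-comodule $q : Y \to I$ with coaction $\rho_q$, define
\[
\sigma_q : \ q \otimes H \xrightarrow{\rho_q \otimes H} (H \circ q) \otimes H \simeq (H \otimes H) \circ q \xrightarrow{\mu \circ q} H \circ q .
\]
This is natural in comodule maps, and $\sigma_{q \circ u} = \sigma_q \circ u$ for every $u : Y' \to Y$. For the regular comodule, $\sigma_H$ is the coshear map.

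We first identify $p \circ \beta_p$ with $\sigma_p$. The multiplication of the algebra $(A,H,p)$ is a morphism in $\Coact(\cM)$. By \eqref{eq:maps}, it consists of the multiplication $m$ of $A$, the multiplication $\mu$ of $H$, and an isomorphism of $H$-comodules
\[
\theta : p \circ m \simeq p \otimes p .
\]
The coaction on the source is $\rho \circ m$, and the coaction on the target is $\rho \otimes \rho$ followed by $\mu$. Under $p \otimes p \simeq p \circ (A \otimes p)$, the isomorphism $\theta$ is also the square which defines $\beta_p$. Use $\theta \circ (A \otimes p^R)$ to identify the source of $p \circ \beta_p$ with $p \otimes H$. By \eqref{eq:BC}, the map $p \circ \beta_p$ is the coaction $\rho \circ m \circ (A \otimes p^R)$ followed by $H \circ (p \otimes \epsilon)$. Since $\theta$ is a comodule map, this equals
\[
p \otimes H \xrightarrow{\rho \otimes \Delta} (H \circ p) \otimes (H \circ H) \simeq (H \otimes H) \circ (p \otimes H) \xrightarrow{\mu \circ (p \otimes \epsilon)} H \circ p,
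\]
which is $\sigma_p$ by the counit law.

If $\sigma_p$ is invertible, then so is $\sigma_H = \sigma_p \circ p^R$. Conversely, if $\sigma_H$ is invertible, then so is $\sigma_{H \circ u} = \sigma_H \circ u$ for every cofree comodule $H \circ u$. The fork of comodules $p \to H \circ p \rightrightarrows H \circ H \circ p$ is a split equalizer of underlying objects, so both $- \otimes H$ and $H \circ -$ carry it to an equalizer. Hence $\sigma_p$ is invertible.
\end{proof}

\section{The main construction}\label{sec:retract}

We now prove the first part of Theorem~\ref{thm:main}. We rewrite the composite \eqref{eq:H} in \S\ref{subsec:mates}, and in \S\ref{subsec:augmented} we recognize it as the bialgebra of an adjunctible augmented algebra.

Throughout, $(\cC,1)$ is a pointed $(\infty,3)$-category and $\cM = \Omega\cC$. Thus $I = \id_1$, the product $\otimes$ is composition along objects of $\cC$, which we also write as juxtaposition, and $\circ$ is composition along $1$-morphisms of $\cC$. The counit and unit of $f \dashv f^R$ are $\ev_f$ and $\coev_f$, and those of $g^L \dashv g$ are $\ev_g$ and $\coev_g$.

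\subsection{Mates}\label{subsec:mates}

\begin{lemma}\label{lem:mates}
For a retract satisfying \textup{[i]}, the two conditions in \textup{[ii]} are equivalent. When they hold, $\kappa^L$ and $\lambda^R$ are mates, and the composite \eqref{eq:H} is isomorphic to $\alpha^{-1} \circ g(\lambda \circ \lambda^R) \circ \alpha$.
\end{lemma}

\begin{proof}
For left adjoints $u,v : 1 \to X$, the mate correspondence consists of the equivalences
\[
\cC(1,X)(u,v) \simeq \cM(I, u^R v) \simeq \cC(X,1)(v^R,u^R).
\]
For $(u,v) = (g^L,f)$ these match $\lambda$, $\alpha$ and $\kappa$. Their composite is the effect on hom categories of the equivalence $u \mapsto u^R$ between left adjoints $1 \to X$ and right adjoints $X \to 1$. This equivalence reverses $2$-morphisms of $\cC$ and preserves the direction of $3$-morphisms, so it takes right adjoints of $\lambda$ to left adjoints of $\kappa$, and conversely. This proves the first two claims. For the last, we have $\alpha^\sharp = f^R\lambda^R \circ \coev_f$ and $\kappa f \circ \coev_f \simeq \alpha$, so interchange gives
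\[
\kappa\lambda \circ \alpha^\sharp \simeq g(\lambda \circ \lambda^R) \circ \kappa f \circ \coev_f \simeq g(\lambda \circ \lambda^R) \circ \alpha. \qedhere
\]
\end{proof}

The adjoint $f^R$ plays no further role in the construction.

\subsection{The augmented algebra of a retract}\label{subsec:augmented}

\begin{construction}\label{cons:augmented}
Fix an adjunctible retract. Apply Proposition~\ref{prop:lurie} and Example~\ref{ex:universal} to the $(\infty,2)$-category underlying $\cC$. They give a unique algebra $A$ in $\cM$ with a universal action on $g$, namely $A = gg^L$ with action map $g\,\ev_g : Ag \Rightarrow g$. By precomposition, $gu$ is an $A$-module for every $u : 1 \to X$, functorially in $u$. In particular $I \simeq gf$ is an $A$-module. Since the action of $I$ on itself is universal, this module structure is restriction along a unique algebra map $p : A \to I$. We call $(A,p)$ the \emph{augmented algebra of the retract}.
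\end{construction}

\begin{prop}\label{prop:retract}
There is an isomorphism $p \simeq \alpha^{-1} \circ g\lambda$, and $(A,p)$ is adjunctible.
\end{prop}

\begin{proof}
By a triangle identity, the $A$-module $gg^L$ is free on $\coev_g : I \to gg^L$, and so it is the regular module $A$. By the definition of $\lambda$, we have $g\lambda \circ \coev_g \simeq \alpha$. Thus $\alpha^{-1} \circ g\lambda$ and $p$ are module maps out of a free module which both restrict to $\id_I$ on the generator. They are therefore isomorphic as module maps, and it remains to show that $g\lambda$ is adjunctible.

The action maps $Agu \to gu$ form a natural transformation between the functors of $(\infty,2)$-categories
\[
Ag(-),\ g(-) : \cC(1,X) \longrightarrow \cM,
\]
and the square in Definition~\ref{def:adjunctible} for $g\lambda$ is its naturality square at $\lambda$. Both functors preserve the adjunction $\lambda \dashv \lambda^R$. The Beck--Chevalley map $\beta_{g\lambda}$ is the naturality isomorphism at $\lambda^R$: composing it with the inverse of that isomorphism gives the identity, by naturality with respect to the unit of $\lambda \dashv \lambda^R$ and a triangle identity. In particular $\beta_{g\lambda}$ is invertible.
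\end{proof}

\begin{corollary}\label{cor:forward}
The bialgebra $H(A,p)$ is coHopf, and its underlying object is the composite~\eqref{eq:H}.
\end{corollary}

\begin{proof}
It is coHopf by Propositions~\ref{prop:retract} and~\ref{prop:hopf}. Its underlying object is $p \circ p^R \simeq \alpha^{-1} \circ g\lambda \circ g\lambda^R \circ \alpha$, which is \eqref{eq:H} by Lemma~\ref{lem:mates}.
\end{proof}

\begin{remark}\label{rem:natural}
The construction is natural in $\cC$. Indeed, the universal action on $g$, the map $p$ and the lift to $\Coact^{\univ}(\cM)$ each range over a contractible space, and by Example~\ref{ex:universal} they are preserved by pointed functors.

Functoriality in oplax morphisms of retracts is a separate theorem of \cite{JFR}, whose statement involves the lax tensor product. If one grants the framework of that paper, naturality gives it for our construction too. There a functor $J \to \mathbf{Ret}^{\mathrm{adj}}(\cC)$ is an adjunctible retract in $\Fun^{\mathrm{lax}}(J,\cC)$, and $\Omega$ commutes with $\Fun^{\mathrm{lax}}(J,-)$ because it is an inner hom on the other side. We obtain a coHopf algebra in $\Fun(J,\Omega^2\cC)$, naturally in $J$, and hence a functor $\mathbf{Ret}^{\mathrm{adj}}(\cC) \to \mathbf{coHopf}(\Omega^2\cC)$.
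\end{remark}

\section{Realizing all coHopf algebras}\label{sec:converse}

It remains to reverse the two steps of the construction. We choose $\cC$ in \S\ref{subsec:presentable}, produce an augmented algebra from a coHopf algebra in \S\ref{subsec:comodules}, and produce a retract from an augmented algebra in \S\ref{subsec:modules}.

\subsection{The ambient \texorpdfstring{$(\infty,3)$}{(infinity,3)}-category}\label{subsec:presentable}

Let $\Cat$ be the $\infty$-category of small $\infty$-categories, and let $\Prtwo$ be the symmetric monoidal $\infty$-category of $\Cat$-modules in presentable $\infty$-categories. We use the following standard facts.

\begin{enumerate}
\item[(F1)] The right adjoints to the action of $\Cat$ make each object of $\Prtwo$ into a large $(\infty,2)$-category, and this defines a lax symmetric monoidal functor \cite[\S7.4]{GH}, \cite{Stefanich}, \cite[Prop.~4.1.7]{LMRSW}.
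\item[(F2)] The $\Cat$-valued presheaves on a small monoidal $(\infty,2)$-category form an algebra in $\Prtwo$, and the Yoneda embedding is fully faithful and monoidal \cite{HinichYoneda,HinichDay}.
\item[(F3)] Let $\cM \in \Alg(\Prtwo)$. Then $\RMod_\cM(\Prtwo)$ is enriched in $\Prtwo$ by the categories of colimit-preserving $\cM$-linear functors. For an algebra $E$ in $\cM$, evaluation at the bimodule $E$ identifies such functors $\LMod_E(\cM) \to X$ with right $E$-modules $P$ in $X$. The inverse sends $P$ to $P \otimes_E -$ \cite[\S4.8.4]{HA}.
\item[(F4)] For $x \in X \in \RMod_\cM(\Prtwo)$, write $[x,-] : X \to \cM$ for the right adjoint of the functor $x \otimes -$. Then $x \otimes -$ is a left adjoint inside $\RMod_\cM(\Prtwo)$ if and only if $x$ is \emph{atomic}, meaning that $[x,-]$ preserves colimits and the canonical maps $[x,y] \otimes Y \to [x, y \otimes Y]$ are invertible \cite[\S5]{BenMoshe}, \cite[\S3]{RZ}.
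\item[(F5)] The subcategory of $\Fun([1],\Cat)$ consisting of left adjoint functors and adjointable squares has all small limits, and its inclusion preserves them \cite[Cor.~4.7.4.18]{HA}.
\end{enumerate}
We also use the Yoneda criterion for adjoints: a $1$-morphism $v$ of an $(\infty,2)$-category $\cK$ has a right adjoint if each functor $\cK(Y,v)$ has one and the squares given by precomposition with maps $Y \to Y'$ are adjointable.

Now let $\cB$ be an $\EE_2$-monoidal $\infty$-category. After enlarging the universe we may assume that $\cB$ is small; any colimits it has will be ignored. Its delooping with respect to $\circ$ is a monoidal $(\infty,2)$-category \cite[\S6.3]{GH}. Let $\cM$ be the category of presheaves on this delooping, as in (F2), and let
\[
\cC := \RMod_\cM(\Prtwo), \qquad \text{pointed at } \cM.
\]
This is an $(\infty,3)$-category by (F3) and (F1). We identify an object $x \in X$ with the $1$-morphism $x \otimes - : \cM \to X$. This gives equivalences $\cC(\cM,X) \simeq X$ and a monoidal equivalence $\Omega\cC \simeq \cM$. By (F2), we have $\Omega^2\cC \simeq \Omega\cM \simeq \cB$ as $\EE_2$-monoidal $\infty$-categories.

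\subsection{From coHopf algebras to augmented algebras}\label{subsec:comodules}

\begin{prop}\label{prop:comodules}
Every coHopf algebra $H$ in $\cB$ is isomorphic to $H(A,p)$ for an adjunctible augmented algebra $(A,p)$ in $\cM$.
\end{prop}

\begin{proof}
Let $C \in \coAlg(\cB)$. As a functor of left $\cB$-module categories, $\coMod_C(-)$ preserves limits and commutes with $\Fun(J,-)$ for $J \in \Cat$. By the first property, $Q(-,C)$ takes colimits to limits. Since $\cM$ is presentable, it is represented by some $p \in Q(Y_C,C)$. Testing on the objects $J \otimes Y$ and using the second property, we find that $p$ induces equivalences of $\infty$-categories
\[
\cM(Y,Y_C) \simeq \coMod_C(\cM(Y,I)).
\]
Under these, $p \circ -$ is the forgetful functor. This functor is conservative, and its right adjoint, the cofree comodule functor $C \circ -$, commutes with precomposition. Hence $p$ has a right adjoint, which classifies the regular comodule $C$, and the counit of the adjunction is the counit of $C$. The transpose $p \circ p^R \to C$ of the coaction is then the identity of $C$, by the counit law. So $(Y_C,C,p)$ lies in $\Coact^{\univ}(\cM)$.

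By \eqref{eq:maps} and the choice of $Y_C$, the space of maps from any $(Y',C',p')$ to $(Y_C,C,p)$ is $\Map(C',C)$. Thus the monoidal functor $\Coact(\cM) \to \coAlg(\cB)$ has a right adjoint $C \mapsto (Y_C,C,p)$, and the counit is invertible. The right adjoint of a monoidal functor is lax monoidal, and the adjunction lifts to algebras \cite[\S7.3.2]{HA}. Consequently $H$ is the image of an algebra $(A,H,p)$ in $\Coact^{\univ}(\cM)$ with $A = Y_H$. By Definition~\ref{def:HAp}, this says that $H \simeq H(A,p)$ as bialgebras.

Finally, $p \circ \beta_p$ is invertible by Proposition~\ref{prop:hopf}. Since $p \circ -$ is conservative, so is $\beta_p$.
\end{proof}

\subsection{From augmented algebras to retracts}\label{subsec:modules}

Let $A$ be an algebra in $\cM$. Put $\cN := \LMod_A(\cM) \in \cC$, and let $U : \cN \to \cM$ be the forgetful functor, which is a $1$-morphism of $\cC$.

\begin{lemma}\label{lem:doctrinal}
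An adjunctible module map $v : N_1 \to N_2$ has a right adjoint in the $(\infty,2)$-category~$\cN$.
\end{lemma}

\begin{proof}
Call $N \in \cN$ \emph{good} if the top functor in the following square has a right adjoint and the square is adjointable:
\[
\begin{tikzcd}
\cN(N,N_1) \arrow[r,"v \circ -"] \arrow[d,"U"'] & \cN(N,N_2) \arrow[d,"U"] \\
\cM(N,N_1) \arrow[r,"v \circ -"] & \cM(N,N_2).
\end{tikzcd}
\]
A free module $N = A \otimes Y$ is good. Indeed, $\cN(N,N_i) \simeq \cM(Y,N_i)$, the vertical functors become $x \mapsto \act \circ (A \otimes x)$, and the Beck--Chevalley map at $x$ is $\beta_v \circ (A \otimes x)$.

Every $N$ is the colimit of its bar resolution by free modules, and $U$ preserves this colimit. In particular $\cN(N,N_i)$ is the totalization of $\cM(A^{\otimes\bullet} \otimes N, N_i)$. The vertical functors are the projections to degree zero, so they are conservative. Therefore precomposition with a map between good objects gives an adjointable square of top rows, since it does so on bottom rows. We may thus apply (F5) to the bar resolution, and we find that every $N$ is good. The Yoneda criterion now applies to $v$.
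\end{proof}

For an adjunctible augmented algebra, the retract given by $I \in \cN$ and $U$ now has all the required adjoints except possibly $f^R$, since $I$ need not be atomic. We repair this by replacing $\cN$ with a category of modules in which both $A$ and $I$ become retracts of the regular module.

\begin{prop}\label{prop:modules}
Every adjunctible augmented algebra $(A,p)$ in $\cM$ is the augmented algebra of an adjunctible retract in $\cC$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:doctrinal}, the map $p : A \to I$ has a right adjoint in $\cN$. In particular there are module maps in both directions between $A$ and $I$, so both are retracts of the coproduct $P := A \sqcup I$ in $\cN$. By Proposition~\ref{prop:lurie}, $E := [P,P]$ is an algebra acting on $P$ from the right. Put
\[
X := \LMod_E(\cM), \qquad \Phi := P \otimes_E - : X \longrightarrow \cN.
\]
The functor $\Phi$ takes the right $E$-module $E$ to $P$. Hence the natural map
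\begin{equation}\label{eq:ff}
[x,y] \longrightarrow [\Phi x, \Phi y]
\end{equation}
is invertible for $x = y = E$, and so whenever $x$ and $y$ are retracts of $E$. Hom categories in $X$ and $\cN$ are given by $\cM(I,[-,-])$, and $X$ is idempotent complete. So $\Phi$ restricts to an equivalence of $(\infty,2)$-categories from the retracts of $E$ to the retracts of $P$. Let $\lambda : a \to b$ be the preimage of $p : A \to I$. It has a right adjoint because $p$ does. The regular module $E$ is atomic, since $[E,-]$ is the forgetful functor, and atomicity passes to retracts. By (F4), both $a$ and $b$ are therefore left adjoint $1$-morphisms of $\cC$.

Define the retract by
\[
f := b : \cM \to X, \qquad g := U\Phi : X \to \cM, \qquad \alpha : I \simeq U\Phi b = gf .
\]
Let $e : I \to A \simeq ga$ be the unit of $A$. Its mate is a $2$-morphism $a^R \Rightarrow g$ of $\cC$, whose component at $y$ is the map $[a,y] \to [A,\Phi y] \simeq U\Phi y$ of \eqref{eq:ff}. This is invertible for $y = E$, and hence for all $y$, since $E$ generates $X$ under colimits and the action of $\cM$. Thus $e$ is the unit of an adjunction $a \dashv g$. Since $g\lambda \circ e \simeq \alpha \circ p \circ e \simeq \alpha$, the mate $g^L \Rightarrow f$ of $\alpha$ is $\lambda$. This proves that the retract is adjunctible.

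It remains to identify its augmented algebra. The algebra $A$ acts on $U \simeq A \otimes_A -$ by left multiplication. It therefore acts on $g$, in such a way that the $A$-module $gx$ is $\Phi x$ for every $x \in X$. The transpose $A \to ga$ of the action map is invertible because $\Phi a$ is free on $e$. So the action is universal by Example~\ref{ex:universal}. The module $gf$ is $\Phi b$, which is $I$ with $A$ acting through $p$. Hence Construction~\ref{cons:augmented} returns $(A,p)$.
\end{proof}

Propositions~\ref{prop:comodules} and~\ref{prop:modules} together complete the proof of Theorem~\ref{thm:main}:

\begin{corollary}\label{cor:converse}
Let $\cB$ be an $\EE_2$-monoidal $(\infty,1)$-category, and let $\cC$ be as in \S\ref{subsec:presentable}. Every coHopf algebra in $\cB \simeq \Omega^2\cC$ is isomorphic to the coHopf algebra of an adjunctible retract in $\cC$. \qed
\end{corollary}

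\end{document}
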